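\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf\thepara}\ --- }

\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\Aff}{\mathbb A}
\newcommand{\tc}{\mathcal{TC}}\newcommand{\Face}{\mathcal F}
\newcommand{\Li}{\mathcal L}\newcommand{\Ncal}{\mathcal N}
\newcommand{\Hcal}{\mathcal H}\newcommand{\Wcal}{\mathcal W}
\newcommand{\LR}{\mathcal{LR}}
\newcommand{\quot}{/\!\!/}\newcommand{\ctop}{c_{\rm top}}
\newcommand{\lie}{\mathfrak}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
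\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Faces of GIT-cones and reductive isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Derksen and Weyman parametrized the faces of the cone of weights of semi-invariants of an acyclic quiver. We extend their bijection to the action of any connected reductive group on any normal variety, for the faces generated by a divisor with affine complement. On a smooth variety, the parameters are selected by a condition on isotropy and an identity in Schubert calculus. This gives all the faces of the weight cone of any linear representation, and all the faces of branching and moment cones, including those which lie in walls of the Weyl chamber.
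\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is $\CC$. Let $Q$ be a quiver, $\beta$ a dimension vector, and $\Sigma(Q,\beta)$ the cone generated by the weights of the semi-invariant functions on $\Rep(Q,\beta)$. For acyclic $Q$, Derksen and Weyman \cite[Theorem~5.1]{DW} put the faces of this cone in bijection with certain decompositions of $\beta$ into Schur roots. In \cite{Res09}, Ressayre approached their theorem through the GIT-cone $\tc^G(X)$ of a reductive group $G$ acting on a variety $X$. Our aim is to prove the bijection itself for general $G$ and $X$.

For $X$ smooth and projective, every face meeting the ample cone comes from a well covering pair \cite{Res10,Res09}, but different pairs may give the same face. In \cite{Res11}, Ressayre attaches to such a face its generic closed isotropy. He obtains a bijection for the regular faces of branching cones, where this isotropy is diagonalizable. Belkale \cite{Bel} and Belkale--Kiers \cite{BK} construct the extremal rays of eigencones by an induction, which can also produce non-extremal elements. We know of no earlier bijection for a general action, or for the non-regular faces of eigencones in arbitrary type.

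In Section~\ref{sec:gen}, we consider a one parameter subgroup $\lambda$ and a subvariety $Y$ on which the limits under $\lambda$ exist, such as a Bia\l ynicki-Birula cell. They define a map $\eta:G\times_{P(\lambda)}Y\to X$ and a subvariety $W$ swept out by the orbits of the limits. Theorem~\ref{th:main} states that the faces are in order preserving bijection with the subvarieties $W$ obtained when
\begin{itemize}
\item the general fibre of $\eta$ is nonempty and irreducible, and
\item the general point of $W$ has reductive isotropy.
\end{itemize}
Only the normality of $X$ is assumed. The faces concerned are those generated by a divisor with affine complement. For $\QQ$-factorial $X$, they include every face if $X$ is affine, and every face meeting the ample cone if $X$ is projective. For smooth $X$, the first condition can be replaced by a cohomological identity which generalizes ``intersection number one''. It cannot be replaced by birationality for a cell. Theorem~\ref{th:span} computes the span and the codimension of each face.

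Section~\ref{sec:rep} treats linear representations, branching cones and moment cones. In Section~\ref{sec:quiver}, we recover the Derksen--Weyman theorem, with oriented cycles now allowed. Reductivity becomes a sign condition on the Euler form. This condition is present in \cite{DW} but not in \cite[Theorem~3]{Res09}, and we show that injectivity fails without it.

For trivial $\lambda$, our criterion is essentially Popov's criterion for the closedness of general orbits \cite{Pop}. The proof rests on Luna's slices and Kempf's rationality theorem. The use of Weil divisors in GIT is due to Hausen \cite{Hau}. Passing from \'etale to Zariski neighbourhoods by lifting limits is in the spirit of \cite{AHH}.

\section{Connected pairs and GIT-cones}\label{sec:gen}

In this section, $G$ is a connected reductive group and $X$ is an irreducible normal $G$-variety. The character group of an algebraic group $K$ is denoted by $X^*(K)$.

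\subsection{Total cones and cores}

\para Set $\Cl^G(X)=\Pic^G(X_{\rm reg})$, where $X_{\rm reg}$ is the smooth locus. The cone $\tc^G(X)\subset\Cl^G(X)_\QQ$ is generated by the line bundles having a nonzero invariant section. An invariant Weil divisor $D$ has a class $[D]$, for the linearization which fixes its canonical rational section. Thus $\tc^G(X)$ is the set of classes of effective invariant $\QQ$-divisors. We have $[D]=[D']$ if and only if a positive multiple of $D-D'$ is the divisor of an invariant rational function.

A {\it face} is a subcone $\Face$ such that $a,b\in\tc^G(X)$ and $a+b\in\Face$ imply $a,b\in\Face$. The smallest face containing $a$ is said to be {\it generated} by $a$. It consists of the $b\in\tc^G(X)$ such that $na-b\in\tc^G(X)$ for some $n>0$.

\begin{defin}
A face is {\it affine} if it is generated by the class of an effective invariant divisor whose complement is affine.
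\end{defin}

\para\label{par:core} Let $\Omega$ be a nonempty invariant affine open subset of $X$. Let $W_\Omega$ be the closure in $X$ of the union of the closed orbits of $\Omega$. We call the subsets $W_\Omega$ the {\it cores} of $X$. A closed invariant subset $A$ of $\Omega$ has closed image in $\Omega\quot G$, and this image is everything if and only if $A$ contains all the closed orbits. Hence
\begin{equation}\label{eq:core}
A\supset W_\Omega\cap\Omega\iff\text{no nonzero element of }\CC[\Omega]^G\text{ vanishes on }A.
\end{equation}
Since $\CC[\Omega]^G$ is a domain, $W_\Omega$ is irreducible. By \eqref{eq:core}, some nonzero invariant $f$ vanishes on the orbits of $W_\Omega\cap\Omega$ of non-maximal dimension. The orbits of $W_\Omega\cap\Omega_f$ are then closed in $\Omega_f$. By Matsushima's criterion, the general point of a core has reductive isotropy.

For a core $W$, let $\Face(W)$ be the set of classes of the effective invariant $\QQ$-divisors whose support does not contain $W$.

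\begin{lemma}\label{lem:core}
The map $W\mapsto\Face(W)$ is an isomorphism from the set of cores onto the set of affine faces, both ordered by inclusion. If $X$ is $\QQ$-factorial, any face which contains an affine face is affine.
\end{lemma}

\begin{proof}
Let $W=W_\Omega$. As $\Omega$ is affine, $D=X-\Omega$ is a divisor, possibly zero. Let $E$ be an effective invariant $\QQ$-divisor. We claim that $W\not\subset E$ if and only if $[E]$ lies in the face generated by $[D]$.

If $W\not\subset E$, then \eqref{eq:core} gives a nonzero $f\in\CC[\Omega]^G$ vanishing on $E\cap\Omega$. For suitable $m,n>0$, the divisor $m\dv f+nD-E$ is effective, so $n[D]-[E]\in\tc^G(X)$. Conversely, suppose that $n[D]=[E]+[E']$ with $E'$ effective. Then $m(E+E'-nD)=\dv f$ for some $m>0$ and some nonzero invariant $f$. This function is regular on $\Omega$ and vanishes on $E\cap\Omega$, so $W\not\subset E$.

The claim shows that our map takes its values in the affine faces and is onto. It clearly preserves inclusions. Suppose now that $\Face(W_{\Omega'})\subset\Face(W)$. By the claim, $W\not\subset X-\Omega'$. Hence $\Omega_f\subset\Omega'$ for some nonzero $f\in\CC[\Omega]^G$. If $h\in\CC[\Omega']^G$ is nonzero, then $f^nh\in\CC[\Omega]^G$ for large $n$, so $h$ does not vanish on $W\cap\Omega'$. By \eqref{eq:core}, $W_{\Omega'}\subset W$.

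Finally, let $X$ be $\QQ$-factorial and let $\Face$ be a face containing some $\Face(W_\Omega)$. Choose $W_\Omega$ of maximal dimension with this property. If $E$ is effective and $[E]\in\Face$, then $\Omega'=\Omega-E$ is affine and $\Face(W_\Omega)\subset\Face(W_{\Omega'})\subset\Face$. Thus $W_{\Omega'}=W_\Omega$ and $[E]\in\Face(W_\Omega)$.
\end{proof}

\begin{remark}
Let $X$ be $\QQ$-factorial. If $X$ is affine, every face is affine (take $D=0$). If $X$ is projective over an affine variety, every face containing an ample class is affine. If $X$ is affine and factorial, $X^*(G)_\QQ$ maps onto $\Cl^G(X)_\QQ$. The preimage of $\tc^G(X)$ is then the cone $\Sigma(X)$ of weights of semi-invariants, so the faces of the two cones correspond.
\end{remark}

\subsection{Connected pairs}

\para Let $\lambda$ be a one parameter subgroup of $G$, possibly trivial. Let $P=P(\lambda)$ be the parabolic subgroup of the $g$ for which $\lambda(t)g\lambda(t)^{-1}$ has a limit at $t=0$. Its Levi subgroup is the centralizer $G^\lambda$. By the {\it limit} of a point $y$, we mean $\rho(y)=\lim_{t\to0}\lambda(t)y$. In an affine $G$-variety, the points having a limit form a closed $P$-stable subset, on which $\rho$ is a morphism.

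A {\it pair} $(Y,\lambda)$ consists of $\lambda$ and an irreducible, locally closed, $P$-stable subvariety $Y$ on which $\rho$ is defined and is a morphism. We associate to it
$$
\eta:G\times_PY\longrightarrow X,\quad[g:y]\mapsto gy,\qquad\text{and}\qquad W=\overline{G\rho(Y)}.
$$
We call $W$ the {\it limit of the pair}.

\begin{defin}
The pair is {\it dominant} when $\eta$ has dense image. It is {\it connected} if, in addition, the general fibre of $\eta$ is irreducible; equivalently, $\CC(X)$ is algebraically closed in $\CC(G\times_PY)$. It is {\it reductive} if the general point of $W$ has reductive isotropy.
\end{defin}

\para Assume that $X$ is smooth, and let $C$ be a component of $X^\lambda$. The cell $C^+$ of the points having a limit in $C$ is smooth and irreducible \cite{BB}. Its tangent space at $z\in C$ is $(T_zX)^{\geq0}$, the sum of the weight spaces of $\lambda$ of nonnegative weight. We call $(C^+,\lambda)$ a {\it cell pair}. Its limit is $\overline{GC}$. Following \cite{Res09}, it is {\it well covering} if $\eta$ is an isomorphism above a neighbourhood of some point of $C$.

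Let $(C^+,\lambda)$ be dominant and reductive, and let $z\in C$ be general. Set
$$
H=G_z^\circ,\qquad N=T_zX/\lie gz,\qquad P_H=P\cap H,\qquad\Ncal=H\times_{P_H}(N/N^{\geq0}),
$$
and let $\iota:H/P_H\to G/P$ be the inclusion. The fibre of $\eta$ over $x$ is identified with $\Phi(x)=\{gP:g^{-1}x\in C^+\}$.

\begin{defin}
A dominant reductive cell pair is {\it tight} if, for general $x\in X$,
\begin{equation}\label{eq:tight}
[\overline{\Phi(x)}]=\iota_*\bigl(\ctop(\Ncal)\cap[H/P_H]\bigr)\quad\text{in }{\rm H}_*(G/P,\ZZ).
\end{equation}
\end{defin}

\begin{theo}\label{th:main}
Let $X$ be a normal $G$-variety and $W$ a closed invariant subvariety. The following are equivalent:
\begin{itemize}
\item[(a)] $W$ is a core;
\item[(b)] $W$ is the limit of a connected reductive pair.
\end{itemize}
If $X$ is smooth, they are also equivalent to each of:
\begin{itemize}
\item[(c)] $W$ is the limit of a connected reductive cell pair;
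\item[(d)] $W$ is the limit of a tight pair.
\end{itemize}
Consequently, $W\mapsto\Face(W)$ is an isomorphism of ordered sets from these limits onto the affine faces of $\tc^G(X)$.
\end{theo}

The last assertion follows from the equivalences and Lemma~\ref{lem:core}. The equivalences are proved in the next three subsections.

\subsection{From pairs to cores}

\para We need Luna's slice construction \cite{Lun73} at an orbit which is not known to be closed; see \cite{AHR} for far more general statements.

\begin{lemma}\label{lem:slice}
Let $W$ be a closed invariant subvariety. Let $z\in W$ have an orbit of maximal dimension in $W$, and assume that $H=G_z^\circ$ is reductive. There is an $H$-stable, locally closed, affine subvariety $S\ni z$ such that $U=G\times_HS$ is affine and irreducible, and $\pi:U\to X$ is \'etale. The group $H$ fixes $S\cap W$ pointwise, so that $\pi^{-1}(W)$ consists of closed orbits of $U$.
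\end{lemma}

\begin{proof}
By Sumihiro's theorem \cite{Sum}, we may assume that $X$ is an invariant locally closed subvariety of $\PP(V)$, for a $G$-module $V$. As $H$ is reductive, there is an $H$-stable projective subspace $\Pi\ni z$ with $T_z\PP(V)=\lie gz\oplus T_z\Pi$. The map $G\times_H\Pi\to\PP(V)$ is \'etale at $[e:z]$, and so is its base change $G\times_H(\Pi\cap X)\to X$. The \'etale locus of the latter is normal. Its connected component through $[e:z]$ is thus irreducible, and we write it $G\times_HS'$.

By reductivity again, some homogeneous $H$-eigenfunction of positive degree vanishes on $\overline{S'}-S'$ and not at $z$. Its nonvanishing locus $S$ in $\overline{S'}$ is affine, and so is $U$. Since $\pi$ has finite fibres, $\dim Gs=\dim G/H+\dim Hs$ for all $s\in S$. For $s\in W$, this forces $\dim Hs=0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $y\in X$ have the limit $w$. For each $u\in\pi^{-1}(w)$, exactly one point of $\pi^{-1}(y)$ has the limit $u$ in $U$.
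\end{lemma}

\begin{proof}
Extend $t\mapsto\lambda(t)y$ to a map $\Aff^1\to X$. The curve $\Aff^1\times_XU$ is \'etale and $\CC^*$-equivariant over $\Aff^1$. Each of its connected components has a dense orbit, which maps isomorphically onto $\CC^*$. Hence each component is isomorphic to $\CC^*$ or to $\Aff^1$ under the projection. Each contains exactly one point of $\{1\}\times\pi^{-1}(y)$. The required point is the one on the component through $(0,u)$.
\end{proof}

\begin{prop}\label{prop:affine}
Let $(Y,\lambda)$ be a dominant reductive pair with limit $W$, and let $\pi:U=G\times_HS\to X$ be as in Lemma~\ref{lem:slice}. Assume that
\begin{equation}\label{eq:star}
\text{the points of a dense subset of }\pi^{-1}(Y)\text{ have a limit in }U.
\end{equation}
Then $S\cap W=S^H$, and this set is irreducible. Moreover, there is a nonempty invariant affine open subset $\Omega\subset X$ over which $\pi$ is finite and surjective, and such that $W\cap\Omega$ is the union of the closed orbits of $\Omega$. In particular, $W=W_\Omega$.
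\end{prop}

\begin{proof}
Since $U$ is affine, every point of $\pi^{-1}(Y)$ has a limit, and this limit lies in $\pi^{-1}(W)$. An invariant function on $U$ which vanishes on $\pi^{-1}(W)$ therefore vanishes on the dense set $\pi^{-1}(GY)$. By \eqref{eq:core} and Lemma~\ref{lem:slice}, $\pi^{-1}(W)=G/H\times(S\cap W)$ is exactly the union of the closed orbits of $U$. It is irreducible by Paragraph~\ref{par:core}, and the first assertion follows.

Let $d$ be the degree of $\pi$, and $X_d$ the set of points having $d$ preimages. By Zariski's main theorem, $U$ is open in the normalization $\overline U$ of $X$ in $\CC(U)$. As $X$ is normal, the fibres of $\overline U\to X$ have at most $d$ points. So $X_d$ is the complement of the image of $\overline U-U$. It is open and invariant, and $\pi$ is finite over it. It meets $Y$ because the pair is dominant. By Lemma~\ref{lem:lift}, $y$ and $\rho(y)$ have the same number of preimages, for every $y\in Y$. Hence $X_d$ meets $W$.

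By \eqref{eq:core}, there is now a nonzero $f\in\CC[U]^G$ with $U_f\subset\pi^{-1}(X_d)$. Its norm $h(x)=\prod_{\pi(u)=x}f(u)$ is a nonzero invariant regular function on $X_d$. Let $\Omega\subset X_d$ be the nonvanishing locus of $h$. Then
$$
\pi^{-1}(\Omega)=(U_f)_{h\circ\pi}
$$
is affine, so $\Omega$ is affine by Chevalley's theorem on finite surjective maps. Since $f$ and $h\circ\pi$ are invariant, the closed orbits of $\pi^{-1}(\Omega)$ are the closed orbits of $U$ that it contains. Their union is $\pi^{-1}(W\cap\Omega)$. Finally, an orbit of $\pi^{-1}(\Omega)$ is closed if and only if its image in $\Omega$ is, because $\pi$ is finite.
\end{proof}

\para\label{par:ba} {\bf Proof of (b)$\Rightarrow$(a).} We check that a connected reductive pair satisfies \eqref{eq:star}. The variety
$$
G\times_P\pi^{-1}(Y)=(G\times_PY)\times_XU
$$
is \'etale over $G\times_PY$. Its irreducible components thus correspond to the prime ideals of $\CC(G\times_PY)\otimes_{\CC(X)}\CC(U)$. This ring is a field, because the pair is connected. Hence $\pi^{-1}(Y)$ is irreducible, of dimension $\dim Y$.

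The invariant open set $\pi(U)$ meets $W$, so $\rho^{-1}(\pi(U))$ is a nonempty open subset of $Y$. By Lemma~\ref{lem:lift}, each of its points has a preimage admitting a limit. The closed subset of $\pi^{-1}(Y)$ formed by the points admitting a limit has therefore dimension $\dim Y$, and equals $\pi^{-1}(Y)$.\qed

\subsection{From cores to pairs}

\para We use the rational Hilbert--Mumford theorem of Kempf \cite[\S4]{Kem}. Let $G$ act on an affine variety over a perfect field $K$, and let $x$ be a $K$-point. If the closure of the geometric orbit of $x$ meets a closed invariant $K$-subvariety $A$, then $x$ has a limit in $A$ under a one parameter subgroup defined over $K$.

\begin{lemma}\label{lem:kempf}
Let $\Omega$ be an irreducible affine $G$-variety, and $A$ a closed invariant subset containing all the closed orbits. There is a connected pair $(Y,\lambda)$ in $\Omega$ with $\rho(Y)\subset A$. If $\Omega$ is smooth and $A\neq\Omega$, there is a connected cell pair $(C^+,\lambda)$ with $C\neq\Omega$.
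\end{lemma}

\begin{proof}
Since $A$ maps onto $\Omega\quot G$, Kempf's theorem applies to the generic point of $\Omega$ over $K=\CC(\Omega)$. The maximal split tori of $G_K$ are conjugate under $G(K)$. The resulting subgroup can thus be written $g\lambda g^{-1}$, with $g\in G(K)$ and $\lambda$ defined over $\CC$. View $g$ as a rational map from $\Omega$ to $G$. For general $x$, the point $y(x)=g(x)^{-1}x$ has a limit in $A$ under $\lambda$.

Any pair $(Y,\lambda)$ such that the general $y(x)$ is a smooth point of $Y$ is connected. Indeed, $x\mapsto[g(x):y(x)]$ is a $K$-point of the generic fibre of $\eta$, with a normal local ring. The algebraic closure of $K$ in $\CC(G\times_PY)$ is contained in this ring, and so embeds in its residue field $K$.

Take first for $Y$ the closure of the union of the orbits $Py(x)$. Then $\rho(Y)\subset A$. The smooth locus of $Y$ is open, dense and $P$-stable, so it contains the general $y(x)$. This proves the first assertion.

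If $\Omega$ is smooth, take instead the cell $C^+$ containing the general $y(x)$. If $C=\Omega$, then $\lambda$ acts trivially. In this case $y(x)\in A$ for general $x$, and $A=\Omega$.
\end{proof}

\para {\bf Proof of (a)$\Rightarrow$(b) and (a)$\Rightarrow$(c).} Let $W=W_\Omega$ and $A=W\cap\Omega$. Consider a dominant pair in $\Omega$ with $\rho(Y)\subset A$. An invariant vanishing on $\rho(Y)$ vanishes on $GY$, and so is zero. By \eqref{eq:core}, the limit of the pair is $W$. The pair is then reductive by Paragraph~\ref{par:core}. Thus Lemma~\ref{lem:kempf} gives (b).

Let $X$ be smooth. The cells of $\Omega$ are dense open subsets of cells of $X$, so we work in $\Omega$. Connected cell pairs exist, since $\lambda$ may be trivial. Choose one, $(C^+,\lambda)$, with $\dim C$ minimal. It suffices to show that $C\subset A$. Suppose that this fails.

By Luna's criterion \cite{Lun75}, a point of $\Omega^\lambda$ has a closed $G$-orbit if and only if it has a closed $G^\lambda$-orbit. So $A\cap C$ contains all the closed $G^\lambda$-orbits of $C$. Apply Lemma~\ref{lem:kempf} to the action of $G^\lambda$ on $C$. We obtain a connected cell pair $(C_1^+,\zeta)$ for this action, with $C_1\neq C$.

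Set $\lambda'=n\lambda+\zeta$ for $n\gg0$. Embed $\Omega$ in a $G$-module and compare weights. A point has a limit under $\lambda'$ if and only if it has one under $\lambda$ which in turn has one under $\zeta$, and the resulting limits agree. So $C_1$ is a component of $\Omega^{\lambda'}$, with cell $\rho^{-1}(C_1^+)$. Likewise, $P(\lambda')$ is the preimage in $P$ of the parabolic subgroup of $G^\lambda$ defined by $\zeta$. The map $\eta$ of the new pair factors as
$$
G\times_{P(\lambda')}\rho^{-1}(C_1^+)\longrightarrow G\times_PC^+\longrightarrow\Omega.
$$
The fibre of the first arrow over $[g:y]$ is the fibre over $\rho(y)$ of the map $\eta$ of $(C_1^+,\zeta)$. Both arrows are thus dominant with irreducible general fibre. The new pair is connected, which contradicts the minimality of $\dim C$.\qed

\subsection{Tight pairs}

\para\label{par:local} Let $X$ be smooth, and let $(C^+,\lambda)$ be dominant and reductive, with limit $W$. Apply Lemma~\ref{lem:slice} at a general $z\in C$. We may replace $S$ by $S_f$, for any $f\in\CC[S]^H$ with $f(z)\neq0$. By Luna's fundamental lemma \cite{Lun73}, we may then assume that there is an $H$-equivariant map $\varphi:S\to N$ sending $z$ to $0$, obtained by base change from an \'etale map $S\quot H\to N\quot H$. The set of points having a limit in $S$ is $S^+=\varphi^{-1}(N^{\geq0})$.

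The component of $S^\lambda$ through $z$ lies in $S\cap C\subset S^H$. Hence $N^\lambda=N^H$ and $S^\lambda=S^H$. Shrinking $S$ again, we remove the other components of $S^H$. Then $S^+\subset C^+$.

Since $T_zX\simeq\lie g/\lie h\oplus N$, the varieties $P\times_{P_H}S^+$ and $C^+$ have the same dimension. As $\pi$ has finite fibres, $PS^+$ is dense in $C^+$. Hence $GS^+$ is dense in $X$, $HS^+$ is dense in $S$, and $HN^{\geq0}$ is dense in $N$. Together with $N^\lambda=N^H$, this gives a fact needed in Section~\ref{sec:quiver}:
\begin{equation}\label{eq:normal}
\text{no nonzero element of }\CC[N]^H\text{ vanishes on }N^H.
\end{equation}

\para {\bf Proof of (c)$\Rightarrow$(d) and (d)$\Rightarrow$(a).} For $s\in S$, set
$$
\Psi(s)=\{hP_H\in H/P_H:h^{-1}s\in S^+\}\subset\Phi(s).
$$
This is the zero locus of the section of $\Ncal$ defined by $\varphi(s)$. The sections defined by $N$ generate $\Ncal$. So, for general $s$, the variety $\Psi(s)$ is smooth and projective, of pure dimension $\dim H/P_H-\dim N^{<0}$, and represents $\ctop(\Ncal)$. It is nonempty by Paragraph~\ref{par:local}.

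Since $GS$ is open, $\Phi(s)$ is a general fibre of $\eta$. It has pure dimension
$$
\dim G/P-\dim(T_zX)^{<0}=\dim H/P_H-\dim N^{<0}.
$$
Thus $\Psi(s)$ is a nonempty union of irreducible components of $\overline{\Phi(s)}$. A nonzero effective cycle on $G/P$ has a nonzero class. The pair is therefore tight if and only if $\Psi(s)=\Phi(s)$ for general $s$. In particular, a connected reductive cell pair is tight.

Assume now that the pair is tight. The points $[g:s]$ with $\Psi(s)=\Phi(s)$ contain the preimage of a dense invariant open subset of $X$. This open subset meets $C^+$, so those points form a dense subset of $\pi^{-1}(C^+)$. For such a point, $gs\in C^+$ means that $g^{-1}P\in\Phi(s)=\Psi(s)$. So $g^{-1}=hp$ with $h\in H$, $p\in P$ and $h^{-1}s\in S^+$. Then $[g:s]=p^{-1}[e:h^{-1}s]$ has a limit. By Proposition~\ref{prop:affine}, $W$ is a core. This completes the proof of Theorem~\ref{th:main}.\qed

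\begin{remark}
Suppose that $\lambda$ is central in $H$, for instance that $H$ is a torus. Then $N=N^{\geq0}$, the map $\eta$ is \'etale at $[e:z]$, and the right side of \eqref{eq:tight} is the class of a point. In this case, tight means well covering.
\end{remark}

\subsection{Span and codimension}

Let $X$ be smooth, $W$ a core, and $z\in W$ a general point. Let $H=G_z^\circ$, let $Z$ be the component of $X^H$ containing $z$, and let $\Gamma$ be the stabilizer of $Z$ in $N_G(H)$. The group $H$ acts by a single character on the fibres of a $G$-line bundle over $Z$. This defines a linear map
$$
\mu:\Pic^G(X)_\QQ\longrightarrow X^*(H)_\QQ^\Gamma.
$$
For faces meeting the ample cone, the first assertion below and the description of the span are close to \cite[Theorems~A and~B]{Res11}.

\begin{theo}\label{th:span}
\begin{enumerate}
\item The conjugacy class of $(H,Z)$ depends only on $W$, and $W=\overline{GZ}$.
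\item The map $\mu$ is onto, and its kernel is the span of $\Face(W)$. Thus $\Face(W)=\tc^G(X)\cap\ker\mu$, and its codimension in $\Pic^G(X)_\QQ$ is $\dim X^*(H)_\QQ^\Gamma$.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem~\ref{th:main} and Paragraph~\ref{par:ba}, Proposition~\ref{prop:affine} applies; we use its notation. Every orbit of $W\cap\Omega$ meets $S^H$. This irreducible set is contained in $Z$, and $G_s^\circ=H$ for all $s\in S^H$. So the class of $(H,Z)$ is well defined and $W\subset\overline{GZ}$. All orbits of $\Omega$ have dimension at least $\dim G/H$. The orbits meeting $\Omega^H$ are therefore closed, and $Z\subset W$. We now assume that $z\in Z\cap\Omega$.

A class in $\Face(W)$ has a multiple with an invariant section which does not vanish identically on $Z$. So it lies in $\ker\mu$. Conversely, let $\Li$ be a line bundle with $\mu(\Li)=0$. Some power of $\Li$ has a nonzero invariant section on the closed orbit $Gz$ of $\Omega$. By reductivity, it extends to an invariant section on $\Omega$. The divisor of this section on $X$ is invariant, and none of its components contains $z$. Hence $\Li$ lies in the span of $\Face(W)$.

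Let $\chi\in X^*(H)^\Gamma$. Pull back to $U$ the line bundle on $G/H$ defined by $\chi$, and call it $\Li_\chi$. Its norm along the finite \'etale map $\pi^{-1}(\Omega)\to\Omega$ is a $G$-line bundle on $\Omega$, with fibre $\bigotimes_{\pi(u)=z}(\Li_\chi)_u$ at $z$. If $u=[g:s]$ lies over $z$, then $s\in S^H\subset Z$ and $gs=z$, so that $g\in\Gamma$. Thus $H$ acts by $\chi$ on each factor, and by $d\chi$ on the product. As $X$ is smooth, $\Pic^G(X)_\QQ\to\Pic^G(\Omega)_\QQ$ is onto. Hence $\chi$ is in the image of $\mu$.
\end{proof}

\subsection{About the hypotheses}

\para {\it Connectedness cannot be weakened to dominance.} Let $\GL_2$ act on binary cubics. The cone is the ray generated by the weight of the discriminant, and the two cores are $X$ and $\{0\}$. Let $\lambda$ have weights $-1$ and $2$ on the variables $x$ and $y$. Then $C=\CC x^2y$, the isotropy of $x^2y$ is a torus, and $\eta$ has degree $3$. The limit is the discriminant hypersurface, which is not a core.

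\para {\it Birational cell pairs do not suffice.} Let $\Sp_4$ act on $\CC^4$. The only core is $\{0\}$. If a cell pair has limit $\{0\}$, then $C^+$ is a Lagrangian plane and $\dim G\times_PC^+\geq5$. So ``connected'' cannot be replaced by ``birational'', or by ``well covering'', in (c).

\para {\it Normality is needed.} For $\CC^*$ acting on the projective nodal cubic, the node is the limit of a connected reductive pair. It has no invariant affine neighbourhood.

\para {\it The choice of cone and of faces matters.} The smooth affine variety $\SL_2\times_T\CC$, with $T$ a maximal torus acting with weight one, has two cores. Since $\SL_2$ has no nontrivial character, characters cannot replace divisor classes in general. If $G$ is trivial, $X$ is the only limit of a dominant pair, so pairs do not detect the non-affine faces of the effective cone.

\section{Application to representations and flag varieties}\label{sec:rep}

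\subsection{Linear representations}

Let $V$ be a $G$-module. Each $\lambda$ has a single cell $V^{\geq0}$. Let $H_\lambda$ be the neutral component of the isotropy of a general point of $V^\lambda$. Up to conjugacy, there are finitely many triples $(P,V^{\geq0},V^\lambda)$ to consider.

\begin{coro}
Consider the conjugacy classes of the groups $H_\lambda$, for the $\lambda$ such that $H_\lambda$ is reductive and
$$
\ctop\bigl(G\times_P(V/V^{\geq0})\bigr)=\iota_*\ctop(\Ncal)\neq0 .
$$
The map $H\mapsto\{\sigma\in\Sigma(V):\sigma_{|H}=0\}$ is a bijection from these classes onto the set of all faces of $\Sigma(V)$. The face of $H$ has codimension $\dim X^*(H)_\QQ^{N_G(H)}$ in $X^*(G)_\QQ$. It contains the face of $H'$ if and only if $H$ is conjugate to a subgroup of $H'$.
\end{coro}

\begin{proof}
The fibre $\Phi(x)$ is the zero locus of a general section of the globally generated bundle $G\times_P(V/V^{\geq0})$. So the displayed condition says that the pair is dominant and satisfies \eqref{eq:tight}. Every face is affine, and $Z=V^H$. Theorems~\ref{th:main} and~\ref{th:span} give everything except the ``only if'' of the last assertion.

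Suppose that the corresponding cores satisfy $W'\subset W$. The open set $\pi(U)$ given by Lemma~\ref{lem:slice} for $W'$ then meets $W$. The neutral component of the isotropy of each of its points is conjugate to a subgroup of $H'$.
\end{proof}

\subsection{Branching cones and moment cones}

Let $G\subset\hat G$ be connected reductive groups. Let $\LR(G,\hat G)$ be the cone generated by the pairs $(\nu,\hat\nu)$ of dominant weights with $(V_\nu\otimes V_{\hat\nu})^G\neq0$. The case $\hat G=G\times G$ is the eigencone of $G$. The moment cone of a $G$-module $V$ is generated by the highest weights occurring in $\CC[V]$.

\begin{coro}
The faces of $\LR(G,\hat G)$ are in bijection with the triples $(R,\hat R,W)$, where $R\subset G$ and $\hat R\subset\hat G$ are standard parabolic subgroups, and $W$ is the limit of a tight pair of $G/R\times\hat G/\hat R$. The faces of the moment cone of $V$ are in bijection with the $(R,W)$, where $W$ is the limit of a tight pair of $V\times G/R$.
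\end{coro}

\begin{proof}
Label a face of $\LR(G,\hat G)$ by the smallest face of the dominant chamber containing it, that is, by some $(R,\hat R)$. Set $X=G/R\times\hat G/\hat R$. The faces with this label are the faces of $\LR(G,\hat G)\cap X^*(R\times\hat R)_\QQ$ which contain a weight that is ample on $X$. By the Borel--Weil theorem, this cone is the preimage of $\tc^G(X)$ under the surjection $X^*(R\times\hat R)_\QQ\to\Pic^G(X)_\QQ$.

A face of $\tc^G(X)$ containing an ample class is affine. Conversely, a non-ample effective divisor has degree zero on the translates of some Schubert curve. These translates cover $X$, so the complement of the divisor contains a complete curve and is not affine. The affine faces are thus exactly those containing an ample class, and Theorem~\ref{th:main} applies. The same argument works for $V\times G/R$.
\end{proof}

For $G/R\times\hat G/\hat R$, the cells are the products $PwR/R\times\hat P\hat w\hat R/\hat R$, where $\hat P\subset\hat G$ is the parabolic subgroup of $\lambda$ and $w,\hat w$ lie in the Weyl groups. Let $j:G/P\to\hat G/\hat P$ be the inclusion. By Kleiman's transversality theorem, the left side of \eqref{eq:tight} is
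$$
[\overline{Rw^{-1}P/P}]\cdot j^*[\overline{\hat R\hat w^{-1}\hat P/\hat P}].
$$
When $R$ and $\hat R$ are Borel subgroups, $H$ is a torus and we find the well covering pairs used in \cite{Res11} for regular faces. The other parabolic subgroups give the non-regular faces. The codimension formula of Theorem~\ref{th:span} singles out the extremal rays.

\section{Application to quiver representations}\label{sec:quiver}

\subsection{Definitions}

\para Let $Q=(Q_0,Q_1)$ be a finite quiver; loops and oriented cycles are allowed. An arrow $a$ goes from $ia$ to $ta$. Fix a nonzero dimension vector $\beta$, and set $G=\GL(\beta)$ and $X=\Rep(Q,\beta)$. Products of determinants define a surjection $\QQ^{Q_0}\to X^*(G)_\QQ$, and $\Sigma(Q,\beta)$ is the preimage of $\Sigma(X)$. For a dimension vector $\alpha$, let $\Hcal(\alpha)$ be the set of $\sigma$ such that $\sigma(\alpha):=\sum_x\sigma(x)\alpha(x)$ is zero.

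We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext$ between general representations. Their difference is the Euler form
$$
\langle\alpha,\gamma\rangle=\sum_{x\in Q_0}\alpha(x)\gamma(x)-\sum_{a\in Q_1}\alpha(ia)\gamma(ta).
$$
A {\it brick} is a representation whose endomorphisms are scalar, and its dimension vector is a {\it Schur root}. A {\it rational Schur root} is a positive integer multiple of a Schur root. Let $\alpha\circ\gamma$ count the subrepresentations of dimension $\alpha$ in a general representation of dimension $\alpha+\gamma$, with the value $0$ when there are infinitely many.

\para Let $\beta=\beta_1+\cdots+\beta_s$ be an ordered decomposition into nonzero vectors. Split the vector spaces into blocks accordingly, and let $\lambda$ have weight $s-i$ on the $i$th block. Then $C=\bigoplus_i\Rep(Q,\beta_i)$. The fibre of $\eta$ over $M$ is the set of filtrations $0=F_0\subset\cdots\subset F_s=M$ with $\dim F_i/F_{i-1}=\beta_i$. At the point $[e:\bigoplus V_i]$, the differential of $\eta$ has kernel $\bigoplus_{i<j}\Hom(V_i,V_j)$ and cokernel $\bigoplus_{i<j}\Ext(V_i,V_j)$.

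By Zariski's main theorem, the decomposition is therefore well covering if and only if a general representation has exactly one such filtration, and $\hom(\beta_i,\beta_j)=\ext(\beta_i,\beta_j)=0$ for $i<j$.

\para\label{par:facts} We recall three known facts.
\begin{enumerate}
\item The indecomposable summands of a general representation whose dimension is a rational Schur root are bricks of one and the same dimension, and its endomorphism algebra is semisimple. This follows from \cite[Theorem~3.8]{Sch}.
\item If $\gamma$ and $\gamma'$ are Schur roots with $\ext(\gamma,\gamma')=0$, then $\hom(\gamma',\gamma)=0$ or $\ext(\gamma',\gamma)=0$ \cite[Theorem~4.1]{Sch}.
\item An ordered decomposition is well covering exactly when $\beta_i\circ\beta_j=1$ for all $i<j$; see \cite{Res08} and \cite[Proposition~3]{Res09}. This fact only serves to make the statement below numerical.
\end{enumerate}
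These facts pass from acyclic quivers to all quivers by the usual doubling. Replace each vertex $x$ by an arrow $x'\to x''$, and each arrow $a$ by an arrow $(ia)'\to(ta)''$. The representations of $Q$ are equivalent to those of the new acyclic quiver in which all the maps $x'\to x''$ are invertible, an open condition. The equivalence preserves $\Hom$, the Euler form, and the subrepresentations of a given (doubled) dimension.

\subsection{The Derksen--Weyman theorem for all quivers}

Let $\Wcal^-_s(\beta)$ be the collection of the sets $\{\beta_1,\dots,\beta_s\}$ which come from a well covering ordered decomposition of $\beta$ into rational Schur roots satisfying
\begin{equation}\label{eq:sign}
\langle\beta_j,\beta_i\rangle\leq0\qquad\text{for all }i<j.
\end{equation}

\begin{theo}\label{th:quiver}
For any quiver $Q$, the map
$$
\{\beta_1,\dots,\beta_s\}\longmapsto\Sigma(Q,\beta)\cap\Hcal(\beta_1)\cap\cdots\cap\Hcal(\beta_s)
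$$
is a bijection from $\Wcal^-_s(\beta)$ onto the set of faces of $\Sigma(Q,\beta)$ of codimension $s$ in $\QQ^{Q_0}$. The vectors $\beta_1,\dots,\beta_s$ are linearly independent.
\end{theo}

\begin{proof}
Take such a decomposition and a general point $z=\bigoplus V_i$ of $C$. Let $\gamma_i$ be the common dimension of the indecomposable summands of $V_i$. For $i<j$, we have $\Hom(V_i,V_j)=0$ and $\ext(\gamma_i,\gamma_j)=0$. By Fact~2 of Paragraph~\ref{par:facts} and \eqref{eq:sign}, $\hom(\gamma_j,\gamma_i)=0$. Hence $\Hom(V_j,V_i)=0$. By Fact~1, the endomorphism algebra of $z$ is semisimple. The pair is thus reductive and connected, and $W=\overline{GC}$ is a core.

Write $z=\bigoplus_kM_k^{\oplus m_k}$ with pairwise non-isomorphic bricks $M_k$. Then $H=\prod_k\GL(m_k)$, and $\sigma$ restricts to $\prod_k\det_k^{\sigma(\dim M_k)}$. By Theorem~\ref{th:span}, $\Face(W)$ is the face in the statement, and its span is $\bigcap_i\Hcal(\beta_i)$.

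The $\gamma_i$ are distinct. Otherwise, exchanging a summand of $V_i$ with one of $V_j$ would give a second point in $\eta^{-1}(z)$. The group $N_G(H)$ permutes the characters $\det_k$ and preserves the corresponding vectors $\dim M_k$. So it fixes the $s$ independent characters $\prod_{\dim M_k=\gamma_i}\det_k$. By Theorem~\ref{th:span}, $\bigcap_i\Hcal(\beta_i)$ has codimension at least $s$. Hence the $\beta_i$ are linearly independent and the codimension is $s$.

The face determines $W$, by Theorem~\ref{th:main}. We recover the $\beta_i$ from a general point of $W$ by grouping its indecomposable summands according to their dimension vectors. This proves injectivity.

\medskip
Conversely, take any face. Let $W$ be its core and $z\in W$ a general point. We may assume that \eqref{eq:normal} holds at $z$, and that $z$ lies in the open set $\Omega$ of Proposition~\ref{prop:affine}. The automorphism group of a representation is connected, so that of $z$ is the reductive group $H$. Hence $z=\bigoplus_kM_k^{\oplus m_k}$, where the $M_k$ are bricks with $\Hom(M_k,M_l)=0$ for $k\neq l$. We have $H=\prod_k\GL(m_k)$ and
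$$
N=\Ext(z,z)=\bigoplus_{k,l}\Ext(M_k,M_l)\otimes\Hom(\CC^{m_k},\CC^{m_l}).
$$
Draw an arrow $k\to l$ when $\Ext(M_k,M_l)\neq0$. The trace along an oriented cycle through at least two vertices would be a nonzero invariant vanishing on $N^H$. So would the discriminant of a loop at a vertex with $m_k\geq2$. By \eqref{eq:normal}, there is no such cycle and no such loop.

For $k\neq l$, the dimension of $\Ext(M_k,M_l)$ is $-\langle\dim M_k,\dim M_l\rangle$. If $M_k$ and $M_l$ have the same dimension, this number is zero, since there is no cycle of length two. As there is no cycle other than loops, the distinct vectors $\dim M_k$ can be numbered $\gamma_1,\dots,\gamma_s$ in such a way that
$$
\langle\gamma_i,\gamma_j\rangle=0\quad\text{and}\quad\langle\gamma_j,\gamma_i\rangle\leq0\qquad\text{for }i<j.
$$
Let $V_i$ be the sum of the summands of $z$ of dimension $\gamma_i$, and set $\beta_i=\dim V_i$. The $\beta_i$ are rational Schur roots satisfying \eqref{eq:sign}. For the corresponding cell pair, $\eta$ is \'etale at $[e:z]$.

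The normal space to $G^\lambda z$ in $C$ is $\bigoplus_i\Ext(V_i,V_i)=N^H$, and $X^H$ maps onto it. So $G^\lambda\Omega^H$ contains a dense $G^\lambda$-stable open subset $C^\circ$ of $C$. In particular, $\overline{GC}=\overline{GX^H}=W$. All orbits of $\Omega$ have dimension at least $\dim G/H$. Thus a point of $\Omega^H$ has a closed orbit in $\Omega$ and has isotropy $H$. It is therefore a sum $\bigoplus_k(M_k')^{\oplus m_k}$ of bricks, with $\dim M'_k=\dim M_k$ and $\Hom(M'_k,M'_l)=0$ for $k\neq l$.

It remains to prove that two filtrations $F$ and $F'$ of type $(\beta_1,\dots,\beta_s)$ of a general $M$ coincide. Since $\eta$ is generically finite, both associated graded representations are isomorphic to points of $C^\circ$. Their orbits are closed in $\Omega$ and lie in the closure of $GM$, so they are equal. By the Krull--Schmidt theorem, $F_i/F_{i-1}\simeq F'_i/F'_{i-1}$ for all $i$. There is no nonzero map between graded pieces of different indices. Hence $\Hom(F_i,M/F'_i)=0$, and $F_i=F'_i$. The decomposition is well covering, and surjectivity follows.
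\end{proof}

\begin{remark}
For acyclic $Q$, Theorem~\ref{th:quiver} is the theorem of Derksen and Weyman, written in the language of \cite{Res09}. Condition \eqref{eq:sign} cannot be omitted, as it is in \cite[Theorem~3]{Res09}. Take the quiver $1\to2$ and $\beta=(2,1)$, so that $\Sigma(Q,\beta)=\{0\}$ has a single face. Both $(0,1)+(2,0)$ and $(1,0)+(1,1)$ are well covering ordered decompositions into rational Schur roots. The second has $\langle(1,1),(1,0)\rangle=1$, and its pair is not reductive.
\end{remark}

\end{document}
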